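\documentclass[12pt]{amsart}

\usepackage{times}

\title[Free entropy and Brown measure]{Free entropy and Brown measure
without random regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\dd}{\,{\mathrm{d}}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\od}{od}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
\'Sniady proved that the microstate free entropy of a non--selfadjoint
operator stays the same if the eigenvalues of the microstates are required to
approximate its Brown measure. We give a short deterministic proof. Our tool
is the map $u|m|\mapsto u(|m|+\delta)$, which moves singular values away from
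zero and does not decrease volume. The proof gives an inequality between the
volumes of the two kinds of microstates in every matrix size. As an
application we recover \'Sniady's upper bound for free entropy.
\end{abstract}

\maketitle

\section{Introduction}
Voiculescu's free entropy $\chi(x)$ \cite{Voi94} measures the volume of the set
$\Gamma$ of matrices whose $\star$--moments are close to those of an operator
$x$. If $x$ is not selfadjoint, the eigenvalues of such matrices can be far
from the Brown measure of $x$. For example, nilpotent Jordan blocks approximate
a Haar unitary, whose Brown measure lives on the unit circle.

\'Sniady \cite{Sni03} showed that the smaller set $\tilde\Gamma$, consisting of
those microstates whose eigenvalues do approximate the Brown measure,
nevertheless gives the same entropy. His proof translates $\Gamma$ by a small
Gaussian matrix. The hard part is the theorem that such noise regularizes the
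eigenvalues; it was proved in \cite{Sni02} by stochastic calculus, following an
earlier result of Haagerup \cite{Haa01}.

In this article we prove \'Sniady's theorem with no random matrices. The main
idea is that the perturbation need not be a translation: it may depend on the
microstate, as long as it does not decrease distances. For a single $z\in\C$,
the polar decomposition gives such a perturbation which bounds the singular
values of $m-z$ from below. We apply it at points $z_1,\dots,z_n$ in turn, with
geometrically decreasing step sizes, so that later steps cannot undo earlier
ones. This controls the determinants at these points. For a suitable sequence
$(z_j)$, semicontinuity then controls the eigenvalues.

As an application we derive the upper bound of \cite{Sni03} for $\chi(x)$ in
terms of the Brown measure and the second moment. The last section compares the
proof with earlier ones and credits its ingredients.

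\section{Preliminaries}
\subsection{Non--commutative probability spaces}
Throughout, $x$ is an element of a von Neumann algebra $\A$ with a normal
faithful tracial state $\phi$. The algebra $\M_N$ of complex $N\times N$
matrices carries the state $\tr=\frac1N\Tr$, the operator norm $\|m\|$, and the
Euclidean norm $\|m\|_2=(\Tr m^\star m)^{1/2}$, which determines the Lebesgue
measure $\vol$ on $\M_N\cong\R^{2N^2}$.

We write $s_1(m)\geq\dots\geq s_N(m)$ for the eigenvalues of
$|m|=(m^\star m)^{1/2}$. By the min--max principle,
\begin{equation}
\label{eq:weyl}
|s_i(m)-s_i(m')|\leq\|m-m'\|.
\end{equation}

\subsection{Microstate free entropy}
Let $\Gamma_R(x;k,N,\epsilon)$ be the set of $m\in\M_N$ such that $\|m\|\leq R$
and
$$|\tr(m^{e_1}\cdots m^{e_p})-\phi(x^{e_1}\cdots x^{e_p})|<\epsilon$$
whenever $p\leq k$ and $e_1,\dots,e_p\in\{1,\star\}$. The free entropy of $x$ is
\begin{equation}
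\label{eq:chi}
\chi(x)=\sup_R\inf_{k,\epsilon}\limsup_{N\to\infty}
\left[\frac1{N^2}\log\vol\Gamma_R(x;k,N,\epsilon)+\log N\right].
\end{equation}

\subsection{Fuglede--Kadison determinant and Brown measure}
The logarithmic potential of a compactly supported probability measure $\nu$ on
$\C$ is
$$L_\nu(z)=\int_\C\log|z-w|\dd\nu(w).$$
It is upper semicontinuous and locally integrable, and
$\nabla^2L_\nu=2\pi\nu$ as distributions \cite[Chapter 3]{Ran95}.

The logarithm of the Fuglede--Kadison determinant of $x-z$ will be denoted by
$$L_x(z)=\phi(\log|x-z|)\in[-\infty,\infty).$$
The Brown measure $\mu_x$ is the unique compactly supported probability measure
with $L_{\mu_x}=L_x$ everywhere \cite{Bro86}. For $m\in\M_N$ we have
$L_m(z)=\frac1N\sum_i\log s_i(m-z)=\frac1N\log|\det(m-z)|$, and $\mu_m$ gives
mass $\frac1N$ to each eigenvalue, repeated according to multiplicity.

\subsection{Convergence of $\star$--moments and of eigenvalues}
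We say that matrices $b_n$, of arbitrary sizes, converge to $x$ if
$\sup_n\|b_n\|<\infty$ and each $\star$--moment of $b_n$ tends to the
corresponding $\star$--moment of $x$.

Let $f:[0,\infty)\to\R$ be continuous, and let $z\in\C$ and $R,\eta>0$.
Approximating $f(s)$ on $[0,R+\|x\|+|z|]$ by a polynomial in $s^2$, we see that
for $k$ large and $\epsilon$ small enough
\begin{equation}
\label{eq:weierstrass}
\big|\tr f(|m-z|)-\phi\big(f(|x-z|)\big)\big|<\eta
\end{equation}
holds for all $N$ and all $m\in\Gamma_R(x;k,N,\epsilon)$. Taking
$f(s)=\log(s+\delta)$ and letting $\delta\downarrow0$ shows that if $b_n$
converges to $x$, then
\begin{equation}
\label{eq:upper}
\limsup_{n\to\infty}L_{b_n}(z)\leq L_x(z)\qquad\text{for every }z\in\C.
\end{equation}
The eigenvalues converge as soon as the opposite bound holds at countably many
well chosen points.

\begin{lemma}
\label{lem:points}
There are points $z_1,z_2,\ldots\in\C$ with $L_x(z_j)>-\infty$ which have the
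following property. If matrices $b_n$ converge to $x$ and
\begin{equation}
\label{eq:lower}
\liminf_{n\to\infty}L_{b_n}(z_j)\geq L_x(z_j)\qquad\text{for every }j,
\end{equation}
then $\mu_{b_n}\to\mu_x$ weakly.
\end{lemma}
\begin{proof}
Choose $(z_j)$ so that the points $(z_j,L_x(z_j))$ are dense in the graph
$$G=\{(z,L_x(z)):L_x(z)>-\infty\}\subset\C\times\R.$$
The measures $\mu_{b_n}$ are supported in a common disc, so we may assume that
they converge weakly to some $\nu$, and we have to show that $\nu=\mu_x$.

Since $w\mapsto\log|z_j-w|$ is upper semicontinuous,
$$L_\nu(z_j)\geq\limsup_{n\to\infty}L_{b_n}(z_j)\geq L_x(z_j).$$
Thus the closed set $\{(z,y)\in\C\times\R:y\leq L_\nu(z)\}$ contains a dense
subset of $G$, hence all of $G$. In other words, $L_\nu\geq L_x$ everywhere.

On the other hand, for any disc $D$ the area integral
$\int_D\log|z-w|\dd z$ is continuous in $w$, and the functions $L_{b_n}$ are
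uniformly bounded above on $D$. Fubini's theorem, Fatou's lemma and
\eqref{eq:upper} give
$$\int_DL_\nu(z)\dd z=\lim_{n\to\infty}\int_DL_{b_n}(z)\dd z
\leq\int_DL_x(z)\dd z.$$
Therefore $L_\nu=L_x$ almost everywhere, and $\nu=\mu_x$.
\end{proof}

\subsection{Deterministic regularization}
Call a map $T:\M_N\to\M_N$ \emph{expanding} if
$\|T(a)-T(a')\|_2\geq\|a-a'\|_2$ for all $a,a'$. For such a map and Borel sets
$X,Y$,
\begin{equation}
\label{eq:volume}
T(X)\subseteq Y\quad\text{implies}\quad\vol X\leq\vol Y.
\end{equation}
Indeed, $T^{-1}:T(X)\to X$ does not increase diameters, so it does not increase
the $2N^2$--dimensional Hausdorff outer measure, which equals the Lebesgue
outer measure \cite[Section 2.2]{EG92}. No continuity or measurability of $T$
is needed.

\begin{lemma}
\label{lem:push}
For any $z_1,\dots,z_n\in\C$, any $t>0$ and any $N$ there is an expanding map
$T:\M_N\to\M_N$ such that every $a\in\M_N$ satisfies $\|T(a)-a\|\leq t$ and
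\begin{equation}
\label{eq:push}
s_i\big(T(a)-z_j\big)\geq\max\big(s_i(a-z_j)-t,\ 3^{-j}t\big)
\qquad(i\leq N,\ j\leq n).
\end{equation}
\end{lemma}
\begin{proof}
For each matrix $m$ fix a unitary $u(m)$ with $m=u(m)|m|$. If $u=u(m)$ and
$v=u(m')$, then
$$\Re\Tr\big[(u-v)^\star(m-m')\big]
=\Re\Tr\big[(1-v^\star u)|m|\big]+\Re\Tr\big[(1-u^\star v)|m'|\big]\geq0,$$
because the real part of a unitary is at most $1$. Hence
$\|m-m'+\delta(u-v)\|_2\geq\|m-m'\|_2$ for $\delta>0$. It follows that the maps
$$S_j(a)=a+\delta_j\,u(a-z_j),\qquad\text{where }\delta_j=2\cdot3^{-j}t,$$
are expanding, and so is $T=S_n\circ\dots\circ S_1$.

Put $a_0=a$ and $a_j=S_j(a_{j-1})$. For $0\leq j\leq n$,
$$\|T(a)-a_j\|\leq\delta_{j+1}+\dots+\delta_n\leq3^{-j}t.$$
The case $j=0$ gives $\|T(a)-a\|\leq t$, and by \eqref{eq:weyl} also the first
bound in \eqref{eq:push}. For $j\geq1$ we have
$|a_j-z_j|=|a_{j-1}-z_j|+\delta_j\geq\delta_j$, so \eqref{eq:weyl} gives
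$s_i(T(a)-z_j)\geq\delta_j-3^{-j}t=3^{-j}t$.
\end{proof}

\section{The main result: microstates with prescribed eigenvalues}
Following \cite{Sni03}, let $\tilde\Gamma_R(x;k,N,\epsilon,l,\theta)$ be the
set of $m\in\Gamma_R(x;k,N,\epsilon)$ such that
$$\left|\int_\C z^p\bar z^q\dd\mu_m-\int_\C z^p\bar z^q\dd\mu_x\right|<\theta
\qquad\text{for }0\leq p,q\leq l.$$
Define $\tilde\chi(x)$ by \eqref{eq:chi}, with $\tilde\Gamma_R$ in place of
$\Gamma_R$ and with the infimum taken over $k,\epsilon,l,\theta$. The equality
below is the main theorem of \cite{Sni03}.

\begin{theorem}
\label{theo:main}
We have $\chi(x)=\tilde\chi(x)$. More precisely, given $0<R<R'$ and
$k,\epsilon,l,\theta$, there exist $k',\epsilon'$ such that
\begin{equation}
\label{eq:main}
\vol\Gamma_R(x;k',N,\epsilon')\leq
\vol\tilde\Gamma_{R'}(x;k,N,\epsilon,l,\theta)\qquad\text{for every }N.
\end{equation}
\end{theorem}
\begin{proof}
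The inclusion $\tilde\Gamma_R\subseteq\Gamma_R$ gives
$\tilde\chi(x)\leq\chi(x)$, and \eqref{eq:main} gives the opposite inequality.
So it suffices to prove \eqref{eq:main}.

Take the points $z_j$ of Lemma \ref{lem:points} and put
$$f_{n,j}(s)=\log\max\left(s-\frac1n,\ \frac{3^{-j}}n\right),\qquad s\geq0.$$
Then $f_{n,j}(s)\to\log s$ as $n\to\infty$. The maximum $M$ in this formula
satisfies $s\leq M+\frac1n\leq(1+3^j)M$, hence
$f_{n,j}(s)\geq\log s-\log(1+3^j)$. As $L_x(z_j)>-\infty$, this lower bound is
integrable with respect to the distribution of $|x-z_j|$, and Fatou's lemma
gives
\begin{equation}
\label{eq:fatou}
\liminf_{n\to\infty}\phi\big(f_{n,j}(|x-z_j|)\big)\geq L_x(z_j).
\end{equation}

Let $T_{n,N}$ be the map of Lemma \ref{lem:push} for $z_1,\dots,z_n$ and
$t=\frac1n$. By \eqref{eq:push} and \eqref{eq:weierstrass} we can choose
$k_n\geq n$ and $0<\epsilon_n\leq\frac1n$ so that
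\begin{equation}
\label{eq:det}
L_{T_{n,N}(a)}(z_j)\geq\tr f_{n,j}(|a-z_j|)
\geq\phi\big(f_{n,j}(|x-z_j|)\big)-\frac1n
\end{equation}
for all $j\leq n$, all $N$ and all $a\in\Gamma_R(x;k_n,N,\epsilon_n)$.

We claim that for some $n$ the inclusion
$$T_{n,N}\big(\Gamma_R(x;k_n,N,\epsilon_n)\big)\subseteq
\tilde\Gamma_{R'}(x;k,N,\epsilon,l,\theta)$$
holds for every $N$; by \eqref{eq:volume} this proves \eqref{eq:main}.
Otherwise, for each $n$ there are $N_n$ and
$a_n\in\Gamma_R(x;k_n,N_n,\epsilon_n)$ such that $b_n=T_{n,N_n}(a_n)$ is not in
$\tilde\Gamma_{R'}(x;k,N_n,\epsilon,l,\theta)$. Since $a_n$ converges to $x$
and $\|b_n-a_n\|\leq\frac1n$, the matrices $b_n$ converge to $x$, and
$\|b_n\|\leq R'$ for large $n$. By \eqref{eq:fatou} and \eqref{eq:det} they
satisfy \eqref{eq:lower}. Lemma \ref{lem:points} shows that
$\mu_{b_n}\to\mu_x$ weakly, and the moments of these measures converge too,
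since their supports are uniformly bounded. Hence
$b_n\in\tilde\Gamma_{R'}(x;k,N_n,\epsilon,l,\theta)$ for large $n$, a
contradiction.
\end{proof}

Because \eqref{eq:main} holds for every $N$, the equality
$\chi(x)=\tilde\chi(x)$ remains true if the upper limit in both definitions is
replaced by a lower limit or by a limit along an ultrafilter.

\section{Application: \'Sniady's inequality}
For completeness we deduce the inequality of \cite{Sni03} from Theorem
\ref{theo:main}. The computation follows that article, except that only an
upper estimate for the contribution of the eigenvalues is needed.

\subsection{Lebesgue measure in triangular coordinates}
Put $d=N(N-1)/2$ and identify the strictly upper triangular matrices with
$\C^d$. Dyson's formula \cite[Appendix A.35]{Meh91} states that a Borel set
$X\subseteq\M_N$ invariant under unitary conjugation has volume
\begin{equation}
\label{eq:dyson}
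\vol X=\frac{\pi^d}{\prod_{i=1}^Ni!}\int_{\C^N}\int_{\C^d}
\mathbf 1_X(\diag\lambda+y)\prod_{i\neq j}|\lambda_i-\lambda_j|
\dd y\dd\lambda.
\end{equation}

The offdiagonality of $x$ is
$\od_x=\phi(x^\star x)-\int_\C|z|^2\dd\mu_x(z)$; it is non--negative
\cite{Bro86}. For $m=\diag\lambda+y$ as above, $\od_m=\frac1N\|y\|_2^2$.

\subsection{The inequality}
\begin{theorem}[\cite{Sni03}]
With the convention $\log0=-\infty$,
$$\chi(x)\leq\int_\C\int_\C\log|z-w|\dd\mu_x(z)\dd\mu_x(w)+\frac54
+\log\big(\pi\sqrt{2\od_x}\big).$$
\end{theorem}
\begin{proof}
Fix $R,\eta>0$ and let
$$E_\eta(\nu)=\int_\C\int_\C\log\max(|z-w|,\eta)\dd\nu(z)\dd\nu(w).$$
The integrand is continuous, so it can be approximated by polynomials uniformly
on bounded sets. Hence for suitable $k,\epsilon,l,\theta$ and all $N$, every
$m\in\tilde\Gamma_R(x;k,N,\epsilon,l,\theta)$ satisfies
$$E_\eta(\mu_m)\leq E:=E_\eta(\mu_x)+\eta,\qquad \od_m\leq o:=\od_x+\eta.$$
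If such an $m$ equals $\diag\lambda+y$, then $|\lambda_i|\leq R$, the point $y$
lies in the ball of radius $\sqrt{No}$ in $\C^d$, and
$\prod_{i\neq j}|\lambda_i-\lambda_j|\leq\eta^{-N}e^{N^2E}$. By
\eqref{eq:dyson},
$$\vol\tilde\Gamma_R(x;k,N,\epsilon,l,\theta)\leq
\frac{\pi^d}{\prod_{i=1}^Ni!}\cdot\frac{(\pi No)^d}{d!}\cdot
\left(\frac{\pi R^2}\eta\right)^Ne^{N^2E}.$$
Up to terms which tend to zero, Stirling's formula gives the values
$$\frac{\log\pi-\log N}2+\frac34\qquad\text{and}\qquad
\frac{\log(2\pi o)-\log N}2+\frac12$$
for the logarithms of the first two factors divided by $N^2$. Therefore
$\tilde\chi(x)\leq E+\frac54+\log(\pi\sqrt{2o})$. Let $\eta\downarrow0$, using
monotone convergence, and apply Theorem \ref{theo:main}.
\end{proof}

It is also shown in \cite{Sni03} that the $DT$--operators of Dykema and
Haagerup attain this bound. That argument does not use the equality
$\chi=\tilde\chi$, and we do not repeat it.

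\section{Comparison with earlier proofs}
The proof of $\chi=\tilde\chi$ in \cite{Sni03} rests on the regularization
theorem of \cite{Sni02}. That theorem uses stochastic differential equations
for singular values, a comparison principle for their solutions, asymptotic
freeness, and estimates for the determinant and the norm of a Gaussian matrix.
Here all of this is replaced by Lemma \ref{lem:push}. In exchange, we learn
nothing about the effect of Gaussian noise itself.

Regularization by noise was studied further by Guionnet, Wood and Zeitouni
\cite{GWZ14}, by Feldheim, Paquette and Zeitouni \cite{FPZ15}, and by Vogel and
Zeitouni \cite{VZ21}. These works allow polynomially small noise. They rely on
probabilistic estimates, and they make assumptions on the limit operator or on
the approximating matrices which are not part of Theorem \ref{theo:main}.
Colbrook \cite{Col26} has recently constructed deterministic perturbations by
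a different method and for a different purpose, namely to control eigenvalue
gaps and the conditioning of eigenvectors.

Several ingredients of our argument are known. The plan of moving $\Gamma$ into
$\tilde\Gamma$ by a perturbation of small norm is \'Sniady's. The passage from
determinants to eigenvalues is Girko's hermitization, for which see
\cite{BC12}, and the bound \eqref{eq:upper} appears in \cite{Sni02}. Removing
prescribed points from the spectrum by passing from $u|m|$ to $u(|m|+\delta)$
is a familiar device in operator algebras; Friis and R{\o}rdam \cite{FR96} use
it for countably many points. The inverse of this map is the soft thresholding
of singular values \cite{CCS10}, so its expanding property is an instance of
Moreau's theorem that proximal maps do not increase distances \cite{Mor65}.
What we add is the combination of this property with the lower bound
\eqref{eq:push} and the choice of points in Lemma \ref{lem:points}.

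\end{document}
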